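\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bx}{\mathbf x}

\title{On the number of canards in regularizations of the visible-invisible two-fold singularity in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we count the canards in Sotomayor--Teixeira regularizations of a visible-invisible two-fold in $\R^3$. We treat the case where the sliding flow has a node, with eigenvalue ratio $\xi>1$, and a sector of singular canards. Here Kristiansen and Hogan obtained a strong canard and, for $\xi\notin\N$, a weak one, and they observed secondary canards numerically. First we prove that there is a secondary canard with $j$ rotations whenever $2j+1<\xi$. This holds for every transition function, with no non-resonance condition. Then we show that the resulting lower bound $\lceil(\xi-3)/2\rceil$ is optimal: for each such two-fold it is attained by a $C^\infty$ transition function. Finally, we show that no upper bound holds for all transition functions, whatever the value of $\xi$.
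\end{abstract}

\section{Introduction}

A piecewise smooth system with one switch is specified by two smooth vector fields $X^\pm$ and a smooth function $f$:
\begin{equation}
\dot\bx=X^{\pm}(\bx)\quad\text{for}\quad \pm f(\bx)>0,\qquad \bx\in\R^3 .
\end{equation}
Where both fields point towards $\Sigma=\{f=0\}$, or both point away from it, Filippov's convention \cite{Fil} prescribes a \emph{sliding} motion along $\Sigma$. Regions of stable and unstable sliding meet at \emph{two-folds}, where both fields are tangent to $\Sigma$. Sliding orbits that pass through a two-fold from the stable to the unstable region are called \emph{singular canards} \cite{DJ11,KH15}. A switch is often an idealization of a fast smooth transition, so one wants to know which canards are present once the switch is smoothed out.

Kristiansen and Hogan \cite{KH15} studied this question for the regularization of Sotomayor and Teixeira \cite{ST}, using the blow up method \cite{DR,KS}. Their main result \cite[Theorem 7.1]{KH15} says that locally unique singular canards persist. It also says that a whole sector of singular canards gives rise to a \emph{weak} canard, provided that the eigenvalue ratio $\xi$ of the sliding flow is not an integer. For a visible-invisible two-fold and a cubic transition function they also computed \emph{secondary} canards. In their computations a canard with $j$ rotations about the weak canard appears as $\xi$ passes $2j+1$. They left the existence of these orbits unproved. Their later paper \cite{KH19} describes the orbits that start well inside the sector, again for $\xi\notin\N$.

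The model for this picture is the folded node of slow-fast systems \cite{SW,BKW}. There Wechselberger \cite{Wec} showed that secondary canards bifurcate from the weak canard at odd resonances. Kristiansen \cite{Kri} treated the even resonances by a time-reversible Melnikov method, which he also applied to the two-fold. Such Melnikov calculations are local: they describe orbits near the weak canard, for $\xi$ near an integer.

But how many canards are there for a given $\xi$? And is the number a property of the piecewise smooth system at all? Desroches and Jeffrey \cite{DJ15} counted the secondary canards of a piecewise smooth (``pinched'') version of the folded node. In a smoothing of a related model they computed more and more canards as the sigmoid was made steeper, and they asked how this depends on the sigmoid. In the plane, Huzak and Kristiansen \cite{HK} showed that the choice of transition function can produce any number of limit cycles.

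In this paper we prove that all the secondary canards predicted in \cite{KH15} exist, for every $\xi$ and every transition function. We also prove that their number $\lceil(\xi-3)/2\rceil$ is the exact minimum over all transition functions, and that there is no maximum. The existence proof is a shooting argument based on counting zeros, in the tradition of work on the Falkner--Skan equation such as \cite{HT}. The transition function that attains the minimum is suggested by \cite{DJ15}, where canards are Hermite functions that end tangentially at one of their maxima.

The paper is organized as follows. Section \ref{s:prelim} states the problem, and section \ref{s:reg} puts the regularized system into a convenient form. The main theorem is stated and proved in section \ref{s:main}. Section \ref{s:future} lists what remains open, and section \ref{s:concl} concludes.

\section{Preliminaries and problem statement}\label{s:prelim}

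We use the normal form of \cite[section 3]{KH15}. Let $\bx=(x,y,z)$ and $\Sigma=\{y=0\}$, and place the two-fold at the origin. The $C^\infty$ vector fields are
\[
X^+=\begin{pmatrix}|\beta|^{-1}c+O(|\bx|)\\ |b|z+O(|y|+|\bx|^2)\\ \operatorname{sign}b+O(|\bx|)\end{pmatrix},\qquad
X^-=\begin{pmatrix}\operatorname{sign}\beta+O(|\bx|)\\ -|\beta|x+O(|y|+|\bx|^2)\\ |b|^{-1}\gamma+O(|\bx|)\end{pmatrix}.
\]
Sliding is stable for $x,z<0$ and unstable for $x,z>0$. Throughout we assume
\begin{equation}\tag{A}
b>0>\beta,\qquad c\pm\gamma>0,\qquad 0<(c-\gamma)^2+4b\beta<(c+\gamma)^2 .
\end{equation}
This is the visible-invisible case with a sector of singular canards, region 5 in \cite[section 4]{KH15}. After multiplication by $X_2^--X_2^+$, the sliding vector field has a node at the origin, with linearization
\[
A=\begin{pmatrix}-c&b\\-|\beta|&-\gamma\end{pmatrix}.
\]
The eigenvalues satisfy $\lambda_-<\lambda_+<0$, and the eigenvectors $v_\pm=(1,-\chi_\pm)$ satisfy $\chi_+<\chi_-<0$. The \emph{strong singular canard} is the unique sliding orbit tangent to $v_-$. We put
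\[
\xi=\lambda_-/\lambda_+>1,\qquad m=\xi-1,\qquad
n(\xi)=\#\{j\ge1:\ 2j+1<\xi\}=\Big\lceil\frac{\xi-3}{2}\Big\rceil .
\]

\begin{definition}
A \emph{transition function} is a $C^1$ function $\phi:\R\to[-1,1]$ with $\phi(s)=\pm1$ for $\pm s\ge1$, which is $C^\infty$ with $\phi'>0$ on $(-1,1)$. The corresponding \emph{regularization} is
\[
X_\eps=\sigma X^++(1-\sigma)X^-,\qquad \sigma=\tfrac12\big(1+\phi(y/\eps)\big).
\]
\end{definition}

Our problem is to count the orbits of $X_\eps$, $0<\eps\ll1$, that lead from the attracting slow manifold to the repelling one.

\section{Normalized equations of the regularization}\label{s:reg}

\begin{lemma}\label{l:nf}
There are numbers $0<\sigma_w<\sigma_s<1$ and linear coordinates $(\tau,q)$ on the $(x,z)$-plane, all independent of $\phi$, with the following property. Define $s_w$ by $1+\phi(s_w)=2\sigma_w$, and put
\[
Y=\frac y\eps-s_w,\qquad \Phi(Y)=\frac{\sigma-\sigma_w}{\sigma_s-\sigma_w}.
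\]
Then near the origin the orbits of $X_\eps$ are the solutions of
\begin{equation}\label{e:nf}
\frac{dq}{d\tau}=\Phi(Y)+R_1,\qquad
\eps\frac{dY}{d\tau}=(\tau+mq)\Phi(Y)-\xi q+R_2,
\end{equation}
where $R_1=O(|\bx|)$ and $R_2=O(|y|+|\bx|^2)$ are smooth functions of $(\bx,\sigma)$. The lines $q=0$ and $q=\tau$ are spanned by $v_+$ and $v_-$, and $\tau$ increases along $X_\eps$.
\end{lemma}

\begin{proof}
Let $e(\sigma)$ be the $(x,z)$-part of $\sigma X^+(0)+(1-\sigma)X^-(0)$, and let $\ell_\sigma(x,z)=\sigma bz-(1-\sigma)|\beta|x$. For $u\in\R^2$ and any $\sigma$,
\begin{equation}\label{e:A}
Au=\ell_0(u)e(1)-\ell_1(u)e(0)=\ell_\sigma(u)\big(e(1)-e(0)\big)-(\ell_1-\ell_0)(u)\,e(\sigma).
\end{equation}
Define $\sigma_w,\sigma_s\in(0,1)$ by $\ell_{\sigma_w}(v_+)=\ell_{\sigma_s}(v_-)=0$. Then $\sigma_w<\sigma_s$ because $\chi_+<\chi_-<0$. By \eqref{e:A}, $e_w=e(\sigma_w)$ and $e_s=e(\sigma_s)$ are positive multiples of $v_+$ and $v_-$. Moreover $e(\sigma)=(1-\Phi)e_w+\Phi e_s$. Taking the determinant of \eqref{e:A} with $e(\sigma)$ gives
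\[
\ell_\sigma(u_we_w+u_se_s)=k\big(\Phi u_w-\xi(1-\Phi)u_s\big),\qquad k=(\sigma_s-\sigma_w)|\lambda_+|.
\]
Now set $(x,z)=k^{-1/2}\big((\tau-q)e_w+qe_s\big)$ and divide $X_\eps$ by $\dot\tau=k^{1/2}+O(|\bx|)$.
\end{proof}

The function $\Phi$ is nondecreasing, with $\Phi(0)=0$ and extreme values $\Phi_-<0$ and $\Phi_+>1$. We define $Y_s>0$ by $\Phi(Y_s)=1$.

\begin{lemma}\label{l:nomax}
Given $Y_*>Y_s$, there is a neighborhood $\mathcal V$ of the origin, independent of $\eps$, in which every critical point of $Y(\tau)$ with $Y\ge Y_*$ is a strict minimum.
\end{lemma}

\begin{proof}
At a critical point both $y$ and $\sigma$ are stationary. Differentiating \eqref{e:nf} therefore gives $\eps\,d^2Y/d\tau^2=m\Phi(\Phi-1)+O(|\bx|)$.
\end{proof}

Let $J=[\theta_-,\theta_+]$ be an interval slightly larger than $[0,1]$, and let $\rho>0$ be small. Over the compact sets $\{\rho/2\le\mp\tau\le\rho,\ q/\tau\in J\}$, Fenichel's theory \cite{Fen} provides an attracting slow manifold $S_{a,\eps}$ (for $\tau<0$) and a repelling one $S_{r,\eps}$ (for $\tau>0$). These manifolds are unique only up to exponentially small terms. We fix them, together with $J$, $\mathcal V$ and $\rho$, in section \ref{s:k1}.

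\begin{definition}
A \emph{canard} is an orbit segment of $X_\eps$ in $\mathcal V$ from $S_{a,\eps}\cap\{\tau=-\rho\}$ to $S_{r,\eps}\cap\{\tau=\rho\}$. Its \emph{rotation number} is half the number of zeros of $Y$ along it. Its \emph{offset} is the value of $\eps^{-1/2}|q|+|Y|$ at $\tau=0$. A family of canards is \emph{secondary} if the rotation number is positive and the offset stays away from zero as $\eps\to0$.
\end{definition}

The offset measures the distance from the weak canard of \cite{KH15}, whose own offset tends to zero. The strong canard of \cite{KH15} has rotation number zero.

\section{The two-fold singularity}\label{s:main}

This section is devoted to the proof of our main result.

\begin{theorem}\label{t:main}
Assume {\rm(A)} and let $n=n(\xi)$.
\begin{itemize}
\item[(i)] For every transition function and all sufficiently small $\eps>0$, there are secondary canards $\gamma^1_\eps,\dots,\gamma^n_\eps$, where $\gamma_\eps^j$ has rotation number $j$. They are $O(\eps^{(1-1/\xi)/2})$-close to the strong singular canard.
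\item[(ii)] There is a $C^\infty$ transition function for which no other secondary canards exist. More precisely, for every small $\Delta>0$ and all $\eps<\eps_0(\Delta)$, the canards with offset at least $\Delta$ are exactly the strong canard and $\gamma^1_\eps,\dots,\gamma^n_\eps$. Each of them is a transverse intersection of the extended slow manifolds. If $\xi\notin\N$, there is at most one further canard.

If $\xi\le3$, the same holds for every $\phi$ such that $1/(1-\phi)$ is convex on $(-\infty,1)$.
\item[(iii)] For every $N$, each transition function is a uniform limit of transition functions for which {\rm(i)} holds with $N$ in place of $n$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:main}
For every two-fold satisfying {\rm(A)}, the minimum over all transition functions of the number of secondary canards is $\lceil(\xi-3)/2\rceil$, and the supremum is infinite. For the cubic $\phi(s)=(3s-s^3)/2$ used in \cite{KH15}, secondary canards exist if and only if $\xi>3$.
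\end{corollary}

The last statement uses the convexity of $1/(1-\phi)$ for the cubic, which follows from
\[
(1-\phi)\phi''+2\phi'^2=\tfrac32(1-s)^2(3+4s+2s^2)>0\qquad(|s|<1).
\]

\subsection{Blow up transformation}

As in \cite{KH15}, we blow up $\tau=q=\eps=0$ with weights $(1,1,2)$ and leave $Y$ unchanged. We use the charts
\[
\kappa_1:\ \tau=\pm r,\quad q=\tau\theta,\quad \eps=r^2\eps_1;\qquad\qquad
\kappa_2:\ \tau=\sqrt\eps\,t,\quad q=\sqrt\eps\,V .
\]
On compact sets of chart $\kappa_2$, system \eqref{e:nf} is a $C^1$-small perturbation, of size $O(\sqrt\eps)$, of
\begin{equation}\label{e:L}
\dot V=\Phi(Y),\qquad \dot Y=(t+mV)\Phi(Y)-\xi V .
\end{equation}
Since $\Phi$ is bounded, the solutions of \eqref{e:L} exist for all $t$. The system is invariant under the \emph{reflection} $(t,V,Y)\mapsto(-t,-V,Y)$. It has two explicit solutions, the \emph{weak line} $(V,Y)=(0,0)$ and the \emph{strong line} $(V,Y)=(t,Y_s)$.

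\subsection{Dynamics in chart $\kappa_1$}\label{s:k1}

For both signs of $\tau$ we orient time so that $r$ increases. After desingularization, \eqref{e:nf} becomes
\[
r'=r\eps_1,\quad \eps_1'=-2\eps_1^2,\quad \theta'=\eps_1\big(\Phi(Y)-\theta+O(r)\big),\quad Y'=(1+m\theta)\Phi(Y)-\xi\theta+O(r).
\]
Within $r=\eps_1=0$ there is a curve of equilibria $\Phi(Y)=\xi\theta/(1+m\theta)$, $\theta\in J$. Its only nonzero eigenvalue is $(1+m\theta)\Phi'(Y)>0$. By \cite[Theorem 9.1]{Fen} (compare \cite[section 7.2]{KH15}), there are locally invariant $C^3$ center manifolds
\[
Y=h_{a,r}(\theta,r,\eps_1),\qquad \theta\in J,\quad 0\le r\le\rho,\quad 0\le\eps_1\le T^{-2},
\]
for $\tau<0$ and $\tau>0$ respectively, with $\partial_\theta h_{a,r}>0$. They contain every solution that stays near the curve of equilibria for all positive time. The reduced equations on them have the form
\begin{equation}\label{e:red}
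r\frac{d\theta}{dr}=G(\theta,r,\eps_1)=\frac{m\theta(1-\theta)}{1+m\theta}+O(r+\eps_1),\qquad \eps_1=\eps/r^2 .
\end{equation}
We write $M_a(\eps)$ and $M_r(\eps)$ for the slices of constant $\eps$, on which $T\sqrt\eps\le|\tau|\le\rho$. We take $S_{a,\eps}$ and $S_{r,\eps}$ to be their parts with $|\tau|\ge\rho/2$.

The constants are chosen in the following order. First take $J$ close to $[0,1]$, and put $I=[2-\theta_+,\theta_+]$. Next take $Y_*>Y_s$ below the equilibrium value of $Y$ at $\theta_+$, and take $\mathcal V$ from Lemma \ref{l:nomax}. Finally take $\rho$ and $1/T$ so small that, on both manifolds:
\begin{itemize}
\item[(P1)] $G<0$ at $\theta=\theta_\pm$, and $G>0$ at $\theta=2-\theta_+$. In particular $I$ is invariant as $r$ increases.
\item[(P2)] $Y>0$ and $\partial_\theta G\le-m/(2\xi)$ for $\theta\in I$.
\item[(P3)] $Y>Y_*$ at $\theta=\theta_+$, and $dY/dr<0$ wherever $Y\ge Y_*$.
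\end{itemize}

\begin{lemma}\label{l:stay}
A canard lies in $M_a(\eps)$ or $M_r(\eps)$ whenever $T\sqrt\eps\le|\tau|\le\rho$.
\end{lemma}

\begin{proof}
By (P1), as $r$ decreases the canard can leave $M_a(\eps)$ only through $\theta=\theta_+$. There $Y>Y_*$ and $dY/d\tau>0$. By Lemma \ref{l:nomax}, both inequalities then hold up to $\tau=\rho$. This contradicts (P3) on $M_r(\eps)$. Reversing time gives the claim for $M_r(\eps)$.
\end{proof}

For $r=0$ the two charts carry the same equations, namely \eqref{e:L} written in the variables $\theta=V/t$ and $\eps_1=t^{-2}$. The weak and strong lines lie in both center manifolds, at $\theta=0$ and $\theta=1$. Hence for $r=0$ the reduced equation reads
\begin{equation}\label{e:red0}
t\dot\theta=\theta(1-\theta)\Big(\frac{m}{1+m\theta}+O(t^{-2})\Big).
\end{equation}
The interval $[0,\theta_+]$ is invariant as $|t|$ increases. Over it, $h_a(\theta,0,\eps_1)$ and $h_r(\theta,0,\eps_1)$ therefore coincide, and we denote both by $h(\theta,\eps_1)$. Note that $h(0,\eps_1)=0$ and $h(1,\eps_1)=Y_s$.

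\subsection{Dynamics in chart $\kappa_2$}

For $\theta\in[0,\theta_+]$, let $\Gamma_\theta$ be the solution of \eqref{e:L} with $V(T)=\theta T$ and $Y(T)=h(\theta,T^{-2})$. For $0<\theta<1$ we call $\Gamma_\theta$ an \emph{outgoing orbit} and its reflection an \emph{incoming orbit}. An orbit that is both is a \emph{connection}.

Put $U=t-V$, so that $\dot U=1-\Phi(Y)$. By \eqref{e:red0}, an outgoing orbit satisfies $0<Y<Y_s$ for $t\ge T$, and as $t\to\infty$
\begin{equation}\label{e:asym}
Y\to Y_s,\qquad 1-\Phi(Y)\asymp 1-V/t\asymp t^{-m/\xi},\qquad U\asymp t^{1/\xi}.
\end{equation}

\begin{lemma}\label{l:shape}
Consider a solution of \eqref{e:L} other than the weak and strong lines.
\begin{itemize}
\item[(a)] A critical point of $Y$ is a strict maximum if $0<Y<Y_s$, and a strict minimum if $Y<0$ or $Y>Y_s$. There are no others.
\item[(b)] If $Y$ reaches $Y_s$ from below, then $\dot Y=U>0$ there, and $Y$ increases for all later time.
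\item[(c)] The angle $\vartheta=\arg(Y+iV)$ crosses the multiples of $\pi/2$ only in the increasing direction.
\item[(d)] Along a connection $Y<Y_s$, and $Y$ has $2j$ zeros for some $j\ge1$, which we call its rotation number.
\end{itemize}
\end{lemma}

\begin{proof}
Where $\dot Y=0$ we have $\ddot Y=-m\Phi(1-\Phi)$. Also $\dot Y=-\xi V$ at $Y=0$, and $\dot Y=U$ at $Y=Y_s$. So a critical point at either level lies on one of the two lines. This proves (a) and (b). For (c), note that $\dot\vartheta=\xi$ at $Y=0$ and $\dot\vartheta=\Phi(Y)/Y$ at $V=0$. Along a connection, $Y$ tends to $Y_s$ from below at both ends. Hence $Y<Y_s$ by (b), and the global minimum of $Y$ is negative by (a).
\end{proof}

As $\theta\to0$, the function $\theta^{-1}\Gamma_\theta$ converges locally uniformly to a nonzero solution $(V_0,Y_0)$ of the variational equations along the weak line. Here $\dot V_0=\Phi'(0)Y_0$. By \eqref{e:red0}, $V_0$ and $Y_0$ are positive and polynomially bounded for $t\ge T$. As a function of $s=\Phi'(0)^{1/2}t$, $V_0$ solves the Hermite equation
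\begin{equation}\label{e:H}
f''-sf'+\nu f=0
\end{equation}
with $\nu=\xi$.

\begin{lemma}\label{l:sturm}
If $\xi>2j+1$, then $V_0$ has at least $2j+2$ real zeros. If $V_0$ has at least $j+1$ positive zeros, then $\xi>2j+1$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be nonzero solutions of \eqref{e:H} with parameters $\nu<\nu'$. By Sturm's theorem, $g$ vanishes between any two zeros of $f$. If $f$ is polynomially bounded at $+\infty$ and has a largest zero $s_0$, then $g$ also vanishes in $(s_0,\infty)$. Indeed, suppose $f,g>0$ there. Then $e^{-s^2/2}(fg'-f'g)$ is nonpositive at $s_0$ and strictly decreasing. This forces $g/f\to-\infty$, a contradiction. The same argument applies at $-\infty$.

The Hermite polynomial of degree $2j+1$ has $2j+1$ real zeros, of which $j$ are positive. Taking it as $f$, with $g=V_0$, gives the first claim. Taking it as $g$, with $f=V_0$, gives the second claim unless $\xi=2j+1$. In that case its Wronskian with $V_0$ is a polynomially bounded multiple of $e^{s^2/2}$. So $V_0$ is a multiple of the polynomial and has only $j$ positive zeros.
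\end{proof}

The next lemma is the shooting argument. For $T'\ge T$ and $V\ge0$, put
\[
g(V)=h\big(\min\{V/T',1\},\,T'^{-2}\big).
\]
At time $T'$, the graph $Y=g(V)$ consists of the origin, the outgoing orbits, and the ray $\{Y=Y_s,\ U\le0\}$.

\begin{lemma}\label{l:shoot}
Consider a continuous family of solutions of \eqref{e:L}, indexed by $\omega\in[0,1]$. Suppose that $\omega=1$ gives the strong line, and that $0<Y(t_0)<Y_s$ for $\omega<1$. Suppose also that for $\omega=0$ the function $Y$ has at least $2N+1$ zeros in $(t_0,T')$. Then for each $j=1,\dots,N$ there is an interval $[\omega',\omega'']\subset[0,1)$ on which
\[
d(\omega)=Y(T')-g(V(T'))
\]
is defined, with $d(\omega')<0<d(\omega'')$. Every zero of $d$ in this interval gives an outgoing orbit along which $Y$ has exactly $2j$ zeros in $t>t_0$.
\end{lemma}

\begin{proof}
Normalize the angle by $|\vartheta(t_0)|<\pi/2$. Then $\vartheta(T')$ is continuous in $\omega$. It lies in $(0,\pi/2)$ for $\omega=1$, and by Lemma \ref{l:shape}(c) it exceeds $2\pi N+\pi/2$ for $\omega=0$. Let $\omega''$ be the first value at which it equals $2\pi j$. Let $\omega'$ be the last earlier value at which it equals $2\pi j+\pi/2$. Between these values $(V,Y)(T')$ lies in the closed first quadrant and is nonzero, and $d$ has the stated signs at the ends.

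At a zero of $d$ we have $V(T')>0$. We also have $V(T')<T'$, because by Lemma \ref{l:shape}(b) a solution that starts below $Y_s$ never meets the ray $\{Y=Y_s,\ U\le0\}$. So the solution is outgoing. The number of zeros follows from Lemma \ref{l:shape}(c).
\end{proof}

\subsection{The persistence of canards}

\begin{proposition}\label{p:exist}
Suppose that $Y$ has at least $2N+1$ zeros along some incoming orbit. Then \eqref{e:L} has connections with rotation numbers $1,\dots,N$, and Theorem \ref{t:main}{\rm(i)} holds with $N$ in place of $n$.
\end{proposition}

\begin{proof}
Let the given orbit be the reflection of $\Gamma_{\theta_0}$. Apply Lemma \ref{l:shoot} to the reflections of $\Gamma_\theta$, $\theta_0\le\theta\le1$, with $t_0=-T$ and $T'$ large. For each $j\le N$ we obtain a compact interval of parameters in $(0,1)$. The zeros of $d$ in it form a nonempty compact set of connections with rotation number $j$.

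For $\eps>0$, start from the points of $M_a(\eps)\cap\{t=-T\}$ with $\theta$ in the same interval. Define $d_\eps$ in the same way as $d$, with $h_r(\cdot,T'\sqrt\eps,T'^{-2})$ in place of $h(\cdot,T'^{-2})$. Then $d_\eps\to d$ uniformly. So $d_\eps$ has a zero, and this zero approaches the zero set of $d$ as $\eps\to0$. In particular $0<V(T')<T'$ there, and the corresponding orbit lies in $M_r(\eps)$ at $t=T'$.

By \eqref{e:red0} and compactness, there is a $t_1$, independent of $\eps$, such that this orbit has $\theta\in I$ at $t=\pm t_1$. By (P1) and (P2) it then stays in $M_{a,r}(\eps)$, with $Y>0$, until $|\tau|=\rho$. So it is a canard. On $|t|\le t_1$ it is $C^1$-close to one of the connections above. Hence its rotation number is $j$, and its offset stays away from zero.

It remains to estimate its position. The strong singular canard is the solution $\theta_s(r)=1+O(r)$ of \eqref{e:red} with $\eps_1=0$. For $t_1\sqrt\eps\le r\le\rho$, the difference $D=\theta-\theta_s$ satisfies
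\[
r\frac{dD}{dr}=-\mathcal A(r)D+O(\eps/r^2),\qquad \mathcal A\ge\frac m{2\xi},\qquad \mathcal A=\frac m\xi+O\big(|D|+r+\eps/r^2\big).
\]
The lower bound on $\mathcal A$ gives $D=O((\sqrt\eps/r)^{m/(2\xi)})$. Therefore $\int|\mathcal A-m/\xi|\,dr/r$ is bounded, and so $D=O((\sqrt\eps/r)^{m/\xi})$. The distance in $q$ is thus $r|D|=O(\eps^{m/(2\xi)})$, where $m/\xi=1-1/\xi$. For $|t|\le t_1$ the distance is $O(\sqrt\eps)$, and $y=O(\eps)$ throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(i)}]
Let $n\ge1$. By Lemma \ref{l:sturm}, $V_0$ has at least $2n+2$ zeros, so $Y_0$ changes sign at least $2n+1$ times. The same is then true of $Y$ along $\Gamma_\theta$ for small $\theta>0$, and along its reflection. Now apply Proposition \ref{p:exist}.
\end{proof}

The next result reduces part (ii) to a statement about \eqref{e:L}.

\begin{proposition}\label{p:count}
Suppose that \eqref{e:L} has exactly $n(\xi)$ connections, and that the surfaces of incoming and outgoing orbits are transverse along each of them. Then the conclusions of Theorem \ref{t:main}{\rm(ii)} hold for $\phi$.
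\end{proposition}

\begin{proof}
Take any sequence of canards with $\eps\to0$. By Lemma \ref{l:stay}, a subsequence converges in chart $\kappa_2$ to a solution of \eqref{e:L}. This solution lies in the center manifolds for all $|t|\ge T$, with $\theta\in J$.

By \eqref{e:red0}, a solution with $\theta<0$ leaves $J$ at a finite value of $t$. So $\theta\ge0$ at both ends, and $Y$ tends to $0$ or $Y_s$ at both ends. Suppose that $\theta>1$ for $t\le-T$. Then $Y>Y_s$ there and $Y\to Y_s$ as $t\to-\infty$. By Lemma \ref{l:shape}(a), $Y$ increases for all time, which is incompatible with its limit as $t\to\infty$. By reflection, $\theta>1$ is also impossible for $t\ge T$. Hence the limit is the weak line, the strong line or a connection.

The limiting surfaces are transverse along the strong line, and they are transverse along the weak line if and only if $\xi\notin\N$ \cite[section 7.4]{KH15}. The extensions of $M_a(\eps)$ and $M_r(\eps)$ converge to these surfaces in $C^1$. So near each transverse intersection they meet in exactly one orbit, and they do so transversally. Near the strong line this orbit is a canard by (P1). Near the connections these orbits are the canards of part (i).
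\end{proof}

\subsection{Regularizations with the least number of canards}

Where $Y<Y_s$ we can use $U$ as time. With $P=\Phi/(1-\Phi)$ and ${}'=d/dU$, system \eqref{e:L} becomes
\begin{equation}\label{e:P}
V'=P(Y),\qquad Y'=W:=UP(Y)-\xi V,\qquad\text{and so}\qquad W'=UaW-mP(Y),
\end{equation}
where $a=P'(Y)$. Along a connection, $U$ ranges over all of $\R$. We shall use the weight
\[
\Lambda(U)=\exp\Big(-\int_0^Us\,a(s)\,ds\Big).
\]

\begin{proposition}\label{p:convex}
If $\xi\le3$ and $1/(1-\phi)$ is convex on $(-\infty,1)$, then there are no connections.
\end{proposition}

\begin{proof}
For $Y<Y_s$, $P$ is an increasing convex function of $1/(1-\phi)$, so $P$ is convex. Suppose there is a connection. After a reflection, the last minimum of $Y$ occurs at some $U_0\ge0$. Then $W>0$ for $U>U_0$. The continuous function $H=UW'-W$ satisfies $H(U_0)\ge0$. Except possibly at the one point where $\phi$ is not $C^2$,
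\[
(\Lambda H)'=\Lambda\big((2-m)UaW+U^2P''(Y)W^2\big)\ge0\qquad(U>U_0).
\]
So $H\ge0$, and $W/U$ is positive and nondecreasing. Then $Y$ is unbounded, a contradiction.
\end{proof}

For general $\xi$ we shall make $P$ linear wherever connections oscillate. The following invariant of the linear equation is of Ermakov type. The function $F$ in it is a Nicholson-type integral for parabolic cylinder functions (see \cite[section 12.12]{DLMF}); we verify directly what we need.

\begin{lemma}\label{l:inv}
There is a quadratic form $\mathcal I$ on the solution space of $Y''-UY'+mY=0$ with the following properties.
\begin{itemize}
\item[(a)] At every zero $U$ of $Y$ we have $\mathcal I=\mu(U)Y'(U)^2$. Here $\mu$ is a fixed positive even function with $\mu'(U)<0$ for $U>0$.
\item[(b)] $\mathcal I=\mu(0)Y'(0)^2+CY(0)^2$ for a constant $C$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $u=e^{-U^2/4}Y$ solves $u''+Qu=0$ with $Q=m+\frac12-\frac14U^2$. If $F'''+4QF'+2Q'F=0$, then
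\[
\mathcal I=Fu'^2-F'uu'+\big(\tfrac12F''+QF\big)u^2
\]
is independent of $U$. We take
\[
F(U)=\int_0^1e^{sU^2/2}\,s^{-1/2}(1-s)^m(1+s)^{-m-1}\,ds .
\]
Applying the third order operator to the integrand gives
\[
-2U\,\partial_s\big[e^{sU^2/2}s^{1/2}(1-s)^{m+1}(1+s)^{-m}\big],
\]
whose integral over $[0,1]$ is zero. So (a) holds with $\mu=e^{-U^2/2}F$, and (b) holds because $F'(0)=0$.
\end{proof}

\begin{proposition}\label{p:wall}
There is a $C^\infty$ transition function for which \eqref{e:L} has exactly $n(\xi)$ connections, all of them transverse.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of $\phi$.} For solutions of $Y''-UY'+mY=0$, the energy $E=Y'^2+mY^2$ satisfies $E'=2UY'^2$. Put $c_0=1/(\xi+1)$. Every nonzero solution has $E(0)<E(c_0)$. By homogeneity and compactness, there are $c_1\in(0,c_0)$ and $c_2<1$ such that every solution satisfies
\begin{equation}\label{e:c2}
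E(U)\le c_2E(c_0)\quad\text{for }|U|\le c_1 .
\end{equation}
Choose $\delta\in(0,1)$ so small that $w=\max\{2m\delta/c_1,\,2\sqrt{m\delta}\}$ satisfies
\begin{equation}\label{e:w}
w<c_1,\qquad w^2\le\min\{m,\tfrac18\},\qquad c_2(m+w^2)<m .
\end{equation}
Let $\tilde P$ be a $C^\infty$ function on $(-\infty,1+\delta)$ such that:
\begin{itemize}
\item $\tilde P=-2$ on $(-\infty,-3]$, and $0<\tilde P'\le1$ on $(-3,-1]$;
\item $\tilde P(Y)=Y$ on $[-1,1]$;
\item $\tilde P$ is convex on $[1,1+\delta)$, and is a multiple of $1/(1+\delta-Y)$ near $1+\delta$.
\end{itemize}
Put $s_w=0$, $p_0=\sigma_w/(2\sigma_s)$ and $P(Y)=p_0\tilde P(3Y)$. Then $\Phi=P/(1+P)$ equals $\Phi_-=-\sigma_w/(\sigma_s-\sigma_w)$ for $Y\le-1$. It extends smoothly through $Y_s=(1+\delta)/3$, with positive derivative. We continue it as a smooth function that increases, with positive derivative, until it becomes equal to $\Phi_+$ for $Y\ge1$. This defines a $C^\infty$ transition function.

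The substitution $Y=\tilde Y/3$, $U=(3p_0)^{-1/2}\tilde U$, $V=p_0(3p_0)^{-1/2}\tilde V$ turns \eqref{e:P} into the same system with $\tilde P$ in place of $P$. We work in these variables and drop the tildes. Thus $Y_s=1+\delta$, and $Y''-UY'+mY=0$ whenever $|Y|\le1$.

\smallskip
\emph{Step 2: bounds on outgoing orbits.} Let $\mathcal J$ be the set of $\theta\in(0,1)$ for which $\Gamma_\theta$ crosses $Y=1$ for the last time at some $U=U_2>c_1$. By Lemma \ref{l:shape}, $W>0$ on $[U_2,\infty)$. Hence $\mathcal J$ is open and $U_2$ is a $C^1$ function on it. We claim that for $\theta\in\mathcal J$,
\begin{equation}\label{e:bounds}
W(U_2)\le w,\qquad\text{and}\qquad |Y|<1,\quad E\le m+w^2\quad\text{on }[0,U_2).
\end{equation}

Suppose that $W_2=W(U_2)>w$. For $U\ge U_2$ we have $dW/dY=UP'-mP/W$. As long as $W\ge W_2/2$, integration gives
\[
W\ge W_2+c_1(P-1)-\frac{2m\delta}{W_2}P
=W_2-\frac{2m\delta}{W_2}+\Big(c_1-\frac{2m\delta}{W_2}\Big)(P-1)>\frac{W_2}2 .
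\]
So $W>W_2/2$ for all $U\ge U_2$, which is impossible since $Y$ is bounded. This proves the first bound.

Now follow the orbit backwards from $U_2$. As long as $Y>0$ we have $W>0$, by Lemma \ref{l:shape}(a), and also $W'<0$ if $U\le0$. So $Y$ decreases to a zero, which we call $U_1$. It is the last zero of $Y$. The energy $E$ is nondecreasing in $U\ge0$ while $|Y|\le1$. Hence \eqref{e:bounds} follows if $U_1\le0$, or if $E(U_1)<m$.

Suppose instead that $U_1>0$ and $E(U_1)\ge m$. On the part of $[U_1,U_2]$ where $Y\le\frac12$ we then have $\frac34m\le W^2\le2m$, and so $U\ge Y/\sqrt{2m}$. This gives
\[
w^2\ge E(U_2)-E(U_1)\ge\int_0^{1/2}2UW\,dY\ge\tfrac18\sqrt{3/2},
\]
contrary to \eqref{e:w}. So \eqref{e:bounds} holds.

\smallskip
\emph{Step 3: connections oscillate in the linear zone.} Consider a connection, and let $-U_3$ and $U_2$ be the first and last times at which $Y=1$. After a reflection, $U_2\ge U_3$. Between these times there is an excursion into $Y<0$, during which $\vartheta$ increases by $\pi$. Since $|P(Y)|\le|Y|$ for $Y\le0$, during this excursion
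\[
\vartheta'=\frac{YP-UVP+\xi V^2}{Y^2+V^2}\le\xi+\frac{|U|}2 .
\]
So the excursion does not fit into $[-c_0,c_0]$, and therefore $U_2>c_0$. By \eqref{e:bounds}, \eqref{e:c2} and \eqref{e:w}, we have $|Y|<1$ on $[-c_1,c_1]$. Thus $U_3>c_1$ as well. Hence the connection and its reflection both have parameters in $\mathcal J$, and $|Y|<1$ on $(-U_3,U_2)$.

\smallskip
\emph{Step 4: monotonicity.} For $\theta\in\mathcal J$, let $v=\partial_\theta V$ and $\eta=\partial_\theta Y$, taken at fixed $U$. Then
\[
v'=a\eta,\qquad \eta'=Ua\eta-\xi v .
\]
We first look at large $U$, in the unscaled variables. By \eqref{e:red0}, the derivative of $V/t$ with respect to $\theta$ at fixed $t$ is positive and bounded. Passing from fixed $t$ to fixed $U$ divides $\partial_\theta V$ by $1-\Phi$, and adds $v\dot Y$ to $\partial_\theta Y$. By \eqref{e:asym}, it follows that $v>0$ for large $U$, and that $V,P,W,v,\eta$ grow at most polynomially in $U$. On the other hand, in the scaled variables $a\ge1$ for $Y\ge0$, so $\Lambda=O(e^{-U^2/2})$.

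Put $K=PP''/P'^2$. This function vanishes for $|Y|\le1$, is nonnegative for $Y>1$, and is not identically zero. For $U\ge\min\{0,U_1\}$ we have
\begin{align}
\Lambda\eta&=\xi\int_U^\infty\Lambda v,\label{e:i1}\\
\Lambda\,(vP/a-V\eta)&=\int_U^\infty\Lambda vKW,\label{e:i2}\\
\Lambda\,(P\eta-vW)&=\int_U^\infty\Lambda vP.\label{e:i3}
\end{align}
Each identity is checked by differentiating it, using $(\Lambda W)'=-m\Lambda P$ and $(P/a)'=(1-K)W$, and noting that both sides vanish at infinity.

By \eqref{e:bounds} and \eqref{e:w}, $\xi V(U_2)=U_2-W(U_2)>0$. So $V>0$ on $[U_2,\infty)$. Suppose that $v$ vanishes on this interval. At its last zero $\eta>0$, so the left side of \eqref{e:i2} is negative there, while the right side is nonnegative. Hence $v>0$ on $[U_2,\infty)$. By \eqref{e:i1}, $\eta>0$ there too. In particular $\partial_\theta U_2=-\eta/W<0$.

It follows that $\mathcal J$, if it is not empty, is an interval with left endpoint $0$. Indeed, suppose that a component of $\mathcal J$ has left endpoint $\theta_*>0$. As $\theta\downarrow\theta_*$, the value $U_2$ increases. The time $t$ of the crossing stays positive, because $U,V>0$ there, and it stays bounded by \eqref{e:red0}. Passing to the limit gives $\theta_*\in\mathcal J$, a contradiction.

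By \eqref{e:i2},
\begin{equation}\label{e:B}
\Lambda\,(vY-V\eta)\ \text{ is a positive constant on }[\min\{0,U_1\},U_2].
\end{equation}
On $(U_1,U_2]$ this gives $(\eta/Y)'=-\xi(vY-V\eta)/Y^2<0$, so $\eta>0$ there. At $U_1$ we have $V=-W/\xi<0$, so \eqref{e:B} gives $\eta(U_1)>0$. Thus $v$ is increasing on $[U_1,\infty)$. If $v(U_1)\ge0$, then at $U_1$ the right side of \eqref{e:i3} would be positive and the left side nonpositive. Hence $v(U_1)<0$. Writing $W_1=W(U_1)=-\xi V(U_1)>0$, we conclude that
\begin{equation}\label{e:mono}
\partial_\theta U_1=-\frac{\eta(U_1)}{W_1}<0,\qquad \partial_\theta W_1=-\xi v(U_1)>0\qquad\text{on }\mathcal J .
\end{equation}

\smallskip
\emph{Step 5: connections are symmetric.} Let a connection and its reflection have parameters $\theta$ and $\hat\theta$, and suppose that $\hat\theta>\theta$. The first and last zeros of $Y$ are $-U_1(\hat\theta)<U_1(\theta)$. By \eqref{e:mono} we also have $U_1(\hat\theta)<U_1(\theta)$. Therefore $|U_1(\hat\theta)|<U_1(\theta)$, and moreover $W_1(\hat\theta)>W_1(\theta)$. This gives
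\[
\mu\big(U_1(\hat\theta)\big)W_1(\hat\theta)^2>\mu\big(U_1(\theta)\big)W_1(\theta)^2 .
\]
By Step 3 and Lemma \ref{l:inv}, both sides equal $\mathcal I$, a contradiction. The case $\hat\theta<\theta$ follows by reflection. So $\hat\theta=\theta$, and $V=W=0$ at $U=0$.

\smallskip
\emph{Step 6: the count.} Normalize $\vartheta$ along $\Gamma_\theta$ so that $0<\vartheta<\pi/2$ for $t\ge T$, and let $\Theta(\theta)$ be its value at $U=0$. By \eqref{e:B},
\[
\partial_\theta\Theta=\frac{vY-V\eta}{Y^2+V^2}\bigg|_{U=0}>0\qquad\text{on }\mathcal J .
\]
A symmetric connection with rotation number $j$ has $\Theta=-j\pi$. So there is at most one connection for each $j$.

If there is one, then $\lim_{\theta\to0}\Theta(\theta)<-j\pi$. This limit is the angle at $t=0$ of the variational solution $(V_0,Y_0)$, written in the present variables. Hence $V_0$ has at least $j+1$ positive zeros, and $\xi>2j+1$ by Lemma \ref{l:sturm}. Conversely, for every $j$ with $\xi>2j+1$ a connection was found in the proof of Theorem \ref{t:main}(i). So there are exactly $n(\xi)$ connections.

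Finally, at a connection the outgoing and incoming surfaces meet the section $U=0$ in curves with tangents $(v,\eta)$ and $(-v,\eta)$. We must show that $v\eta\ne0$ there. By \eqref{e:B}, $v(0)\ne0$. Since $U_1>0$, \eqref{e:mono} shows that $\mathcal I=\mu(U_1)W_1^2$ has positive derivative with respect to $\theta$. By Lemma \ref{l:inv}(b) and $W(0)=0$, this derivative equals $2CY(0)\eta(0)$. So $\eta(0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(ii)}]
Combine Proposition \ref{p:count} with Propositions \ref{p:wall} and \ref{p:convex}.
\end{proof}

\subsection{Regularizations with many canards}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(iii)}]
Fix $\phi$, $N$ and $0<\zeta<1/\Phi_+$. Let $\psi$ be a $C^\infty$ transition function with $\psi(0)=\phi(s_w)$. For small $\alpha>0$,
\[
\phi_\alpha(s)=(1-\zeta)\phi(s)+\zeta\,\psi\big((s-s_w)/\alpha^3\big)
\]
is a transition function. It has the same $s_w$ as $\phi$, and it is within $2\zeta$ of $\phi$. Let $\Phi_\alpha$ be the corresponding function $\Phi$.

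The scaling $(t,V,Y)=(\alpha\tilde t,\alpha\tilde V,\alpha^2\tilde Y)$ leaves \eqref{e:L} unchanged, except that the nonlinearity becomes $\Phi_\alpha(\alpha^2\tilde Y)$. Put $a_\pm=\zeta\Phi_\pm$, so that $a_-<0<a_+<1$. For bounded $\tilde Y$, the nonlinearity equals $a_\pm+o(1)$ when $\pm\tilde Y\ge\alpha$, and it lies between these two values when $|\tilde Y|\le\alpha$.

Drop the tildes, and consider the limiting system in which $\Phi=a_\pm$ for $\pm Y>0$. Start at $t=V=0$, $Y=1$. On each side of $Y=0$,
\[
\ddot Y=-ma_\pm(1-a_\pm),\qquad \dot U=1-a_\pm>0 .
\]
So every arc is a parabola that returns to $Y=0$ with nonzero speed, and $U>0$ for $t>0$. At $Y=0$ the two one-sided velocities have the signs of
\[
U\frac{a_\pm}{1-a_\pm}-\xi V ,
\]
and the expression with $a_-$ is the smaller one. Hence an arc that arrives from above continues downwards, and an arc that arrives from below continues upwards. The solution therefore crosses $Y=0$ transversally infinitely many times.

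Now let $\alpha>0$ be small and take the same initial data. Since $\dot Y$ is affine in $\Phi$, near each of the first $2N+1$ crossings it keeps its sign and stays away from zero throughout the layer $|Y|\le\alpha$. So the layer is crossed in time $O(\alpha)$. By induction over the arcs, the solution converges to the limiting one as $\alpha\to0$, up to a time beyond these crossings.

Fix such an $\alpha$ and undo the scaling. For $\phi_\alpha$, the solution of \eqref{e:L} with $V(0)=0$ and $Y(0)=\alpha^2<Y_s$ has at least $2N+1$ zeros of $Y$ in $t>0$. Apply Lemma \ref{l:shoot}, with $t_0=0$, to the solutions with $V(0)=0$ and $\alpha^2\le Y(0)\le Y_s$. One of them is outgoing and has $2N$ zeros in $t>0$. It is symmetric, so it is also incoming, and it has $4N\ge2N+1$ zeros in all. Proposition \ref{p:exist} now applies. Since $\zeta$ can be taken arbitrarily small, the proof is complete.
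\end{proof}

\section{Future work}\label{s:future}

For the cubic transition function and $\xi>3$, we have proved that there are at least $n(\xi)$ secondary canards. We have not proved that there are no others, as the computations in \cite{KH15} suggest for the parameters used there. By Theorem \ref{t:main}(iii), a proof would have to use the shape of $\phi$ and not only its monotonicity. We have also left aside the canards whose offset tends to zero when $\xi$ is an integer, and the invisible two-fold.

\section{Conclusions}\label{s:concl}

At a visible-invisible two-fold with a sector of singular canards, the theorem of Kristiansen and Hogan \cite{KH15} provides a strong canard and, away from resonance, a weak one. We have shown that every regularization also has $\lceil(\xi-3)/2\rceil$ secondary canards, with consecutive rotation numbers, whether or not $\xi$ is resonant. This is the largest number that the piecewise smooth system guarantees: one smooth transition function produces no more, while others produce arbitrarily many.

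\end{document}
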